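\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\End}{End}
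\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Minimal kernels for the Drinfeld--Sokolov hierarchies]{On tau-functions and minimal kernels\\ for the Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin, Yang and Zagier wrote the $n$-point functions of any solution of the KdV hierarchy as cyclic sums of a scalar kernel built from wave functions. We prove such a formula, with a $d\times d$ kernel, for the Drinfeld--Sokolov hierarchy of every affine Kac--Moody algebra and every vertex of its Dynkin diagram. We also prove a converse: any kernel of Cauchy type that produces the $n$-point functions of a generic solution gives rise to a finite-dimensional representation. This determines the least possible $d$ among such kernels. It is $1$ exactly for the types $A_l^{(1)}$, $B_l^{(1)}$, $C_l^{(1)}$, $G_2^{(1)}$, $A_l^{(2)}$, $D_l^{(2)}$. It is $2$ for $D_l^{(1)}$, $F_4^{(1)}$, $D_4^{(3)}$, it is $3$ for $E_6^{(1)}$, $E_6^{(2)}$, it is $4$ for $E_7^{(1)}$, and it is $8$ for $E_8^{(1)}$.
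\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main theorem of \cite{DYZ} recovers all logarithmic derivatives of order at least two of a KdV tau-function from a single kernel $D(z,w)$. We ask which other hierarchies of KdV type have such a kernel, and how large it has to be. We first fix the definitions, and then state the results.

\subsection{The Drinfeld--Sokolov hierarchies}
The facts in this subsection and the next can be found in \cite{Kac,DS,DVY}. Fix an affine type $X_l^{(r)}$ with Coxeter number $h$, and put $N=rh$, $\zeta=e^{2\pi i/N}$. Let $\g$ be the simple Lie algebra of type $X_l$, with the invariant form $(\cdot|\cdot)$ for which long roots have square length $2$. Let $\sigma$ be the (twisted) Coxeter automorphism of $\g$, of order $N$, and $\g_k$ its eigenspace with eigenvalue $\zeta^k$. We use the principal realization
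\[
\fL=\bigl\{A\in\g((z^{-1}))\ \big|\ A(\zeta z)=\sigma A(z)\bigr\},
\]
with Chevalley generators $e_i=zE_i$, $f_i=z^{-1}F_i$.

The centralizer $\h$ of $v_1=\sum_iE_i$ is a Cartan subalgebra of $\g$, and $\g=\h\oplus\h^\perp$ with $\h^\perp=[v_1,\g]$. Choose a basis $v_a\in\g_{m_a}$ of $\h$, where $1=m_1\le\dots\le m_l=N-1$. The \emph{exponents} are the integers $j=m_a+kN$, $k\in\ZZ$, counted with multiplicity. For such a $j$ we write $v_j=v_a$ and $\Lambda_j=z^jv_j$.

Fix a vertex $\nu$ of the affine Dynkin diagram. Define $\rho\in\g_0$ by $[\rho,E_i]=E_i$ for $i\ne\nu$, and put
\[
\nabla=z\p_z-\ad\rho .
\]
This derivation of $\fL$ kills $e_i,f_i$ for $i\neq\nu$ and multiplies $e_\nu$ by a positive number. So its eigenspaces form the standard gradation attached to $\nu$. Its kernel $\mathfrak a$ is semisimple, with Cartan subalgebra $\g_0$. We write $A_+$ for the sum of the components of $A\in\fL$ with eigenvalue $\ge0$. A component with positive (negative) eigenvalue contains only positive (negative) powers of $z$.

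Let $\mathfrak b\subset\mathfrak a$ be generated by $\g_0$ and the $f_i$, $i\ne\nu$. The Lax operator is $\cL=\p_x+\Lambda_1+q$, with $q$ taking values in $\mathfrak b$. Let $\A$ be the ring of differential polynomials in the coordinates of $q$. There are unique $\fL$-valued series $U$, $J$ in negative powers of $z$, with coefficients in $\A\otimes\h^\perp$ and $\A\otimes\h$ respectively, such that $e^{-\ad U}\cL=\p_x+\Lambda_1+J$. The \emph{resolvents} are $R_j=e^{\ad U}\Lambda_j$. The flows $\p_j=\p/\p t_j$ given by
\begin{equation}\label{flows}
\p_j\cL=[(R_j)_+,\cL]\qquad(j>0)
\end{equation}
commute and satisfy
\begin{equation}\label{flowR}
\p_iR_j=[(R_i)_+,R_j].
\end{equation}
The Drinfeld--Sokolov (DS) hierarchy of $(X_l^{(r)},\nu)$ is the system induced by \eqref{flows} on the gauge invariant elements of $\A$. By a \emph{solution} we mean a solution $q\in\mathfrak b\otimes\CC[[x,\bt]]$ of \eqref{flows}.

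\subsection{The tau-function}
Write $\CT$ for the coefficient of $z^0$. For positive exponents put
\begin{equation}\label{Omega}
\Omega_{i,j}=\frac1N\CT\bigl(R_i\,\big|\,\nabla(R_j)_+\bigr),\qquad
\Omega_{j_1,\dots,j_n}=\p_{j_3}\cdots\p_{j_n}\Omega_{j_1,j_2}.
\end{equation}
Up to a constant factor, this is the tau-structure of \cite{BDY,DVY}. Its elements are gauge invariant and symmetric in their indices. On a solution they are the logarithmic derivatives of the \emph{tau-function} of that solution. We collect them in the series
\[
F_{a_1,\dots,a_n}=\sum_{j_i>0,\ j_i\in m_{a_i}+N\ZZ}\frac{\Omega_{j_1,\dots,j_n}}{z_1^{j_1+1}\cdots z_n^{j_n+1}}\qquad(1\le a_i\le l).
\]
Let $\Pi_{a_1,\dots,a_n}$ be the operator that keeps only the monomials $\prod z_i^{-j_i-1}$ with $j_i\equiv m_{a_i}\pmod N$. In each variable it is the average $f(z)\mapsto\frac1N\sum_{b=0}^{N-1}\zeta^{b(m_a+1)}f(\zeta^bz)$. Denominators are always expanded in the region $|z_1|<\dots<|z_n|$.

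\subsection{A kernel formula for every affine type}\label{sec13}
Let $(\pi,V)$ be a nontrivial irreducible finite-dimensional $\g$-module. Put $s=1$ if $\pi\circ\sigma\cong\pi$, and $s=r$ otherwise. Set
\[
\theta=\sigma^s,\qquad M=N/s,\qquad \eta=\zeta^s,\qquad \lambda=z^M,\qquad \kappa=s\kappa_V,
\]
where $\kappa_V$ is the Dynkin index, defined by $\tr\pi(y)\pi(y')=\kappa_V\,(y|y')$.

Since $\sigma^r$ is inner, Schur's lemma gives $\Theta\in GL(V)$ with $\Theta\pi(y)\Theta^{-1}=\pi(\theta y)$ and $\Theta^M=1$. It commutes with $\pi(\rho)$, which is diagonalizable with real eigenvalues. So we can choose a diagonalizable $\Gamma\in\End V$ with integer eigenvalues, commuting with $\pi(\rho)$, such that $\eta^\Gamma=\Theta$ and the eigenvalues of $\varepsilon:=\Gamma-\pi(\rho)$ lie in $[0,M)$. For $A\in\fL$ the matrix
\[
\iota(A)=z^{-\Gamma}\pi(A)z^{\Gamma}
\]
is invariant under $z\mapsto\eta z$. It therefore lies in $\End V((\lambda^{-1}))$.

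A \emph{wave matrix} of a solution is a matrix $\Psi=z^{-\Gamma}e^{\pi(U)}e^{\pi(\xi)}$ satisfying
\begin{equation}\label{wave}
\bigl(\p_x+\iota(\Lambda_1+q)\bigr)\Psi=0,\qquad \p_j\Psi=\iota\bigl((R_j)_+\bigr)\Psi .
\end{equation}
Here $\xi$ is the sum of $\sum_{j>0}t_j\Lambda_j-x\Lambda_1$ and a series in the $\Lambda_j$ with $j<0$. Wave matrices exist by Lemma~\ref{lemwave}.

We need only a few columns of $\Psi$. Fix a $\theta$-invariant $\chi\in\h^*$; usually $\chi=0$. From each $\theta$-orbit $O$ of weights of $V$ different from $\chi$, choose one weight $\mu$. Let $V'$ be the sum of the chosen weight spaces $V_\mu$, and put $d=\dim V'$. Define $H_a\in\End V'$ and numbers $B_{ab}$ by
\[
H_a\big|_{V_\mu}=\frac{|O|}{M}\,(\mu-\chi)(v_a),\qquad
B_{ab}=\frac1M\tr\bigl(\pi(v_a)-\chi(v_a)\bigr)\bigl(\pi(v_b)-\chi(v_b)\bigr).
\]
The \emph{pair of wave functions} consists of the restriction $\psi:V'\to V$ of $\Psi$, and of the map $\psi^*:V\to V'$ obtained from $\Psi^{-1}$ by projecting along the other weight spaces. Define the $d\times d$ kernel
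\begin{equation}\label{defD}
D(z,w)=Mz^{M-1}\,\frac{\psi^*(z)\,\psi(w)}{z^M-w^M}.
\end{equation}
Let $K(z,w)$ be defined in the same way with $\Psi_0=z^{-\Gamma}e^{\pi(U)}$ in place of $\Psi$. Its coefficients lie in $\A$.

\begin{theorem}\label{thm1}
For every affine type, every vertex, every solution and all $n\ge2$,
\begin{equation}\label{main}
\kappa\,F_{a_1,\dots,a_n}=-\,\Pi_{a_1,\dots,a_n}\Biggl(\,\sum_{p\in S_n/C_n}\tr\prod_{i=1}^nH_{a_{p(i)}}D\bigl(z_{p(i)},z_{p(i+1)}\bigr)+\frac{\delta_{n2}\,B_{a_1a_2}}{(z_1-z_2)^2}\Biggr).
\end{equation}
The sum is over the cyclic orderings of $1,\dots,n$, with $p(n+1)=p(1)$. With $K$ in place of $D$, formula \eqref{main} is an identity with coefficients in $\A$. It therefore applies to initial data in any differential $\CC$-algebra.
\end{theorem}

\begin{example}
For $A_1^{(1)}$ and $V=\CC^2$, let $\phi,\phi^*$ be a pair of scalar wave functions as in \cite{DYZ}. After a scalar renormalization, $\psi=(\phi,-\phi_x)^T$ and $\psi^*=-\frac1{2z}(\phi^*_x,\phi^*)$. Then $-D(w,z)$ is the kernel of \cite{DYZ}. In the variables of that paper we recover its Theorem~1, with the sign $(-1)^{n-1}$ in front of the cyclic sum as in \cite{Zhou}.
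\end{example}

\begin{remark}
Scalar kernel formulas are known for KP tau-functions \cite{Zhou}, which covers power series solutions of type $A_l^{(1)}$. They are also known for the BKP \cite{WY}, Toda lattice \cite{Yang} and AKNS \cite{Fu} hierarchies. For general DS hierarchies, the closest results are the matrix-resolvent formulas of \cite{BDY,DVY}, which use traces in the adjoint representation.

The proof of Theorem~\ref{thm1} combines the induction of \cite{BDY,DVY} with the factorization of resolvents used in \cite{DYZ}. Kernels of the form $\Psi(x)^{-1}\Psi(y)/(x-y)$ occur for linear differential systems in \cite{BE,BBE}; see also \cite{BEM}. That a power of a DS tau-function is a determinant in a representation was shown in \cite{CW}. What Theorem~\ref{thm1} adds is the reduction to one row and column for each Coxeter orbit, for all types and vertices. The next subsection shows that no further reduction is possible.
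\end{remark}

\subsection{The least size of a kernel}
One would like to have a scalar kernel for every type. To decide whether one exists, we must allow kernels that have no prior connection with wave functions or with $\g$. Put $\KK=\CC((z^{-1}))$, and let $\FF\subset\KK$ be the subfield of series algebraic over $\CC(z)$.

\begin{defi}
A matrix $D(z,w)$ is of \emph{Cauchy type} if each entry is a finite sum of terms
\[
\frac{\phi(z)\,\tilde\phi(w)}{f(z)-g(w)},\qquad \phi,\tilde\phi,f,g\in\KK,\quad f(z)-g(w)\ne0 .
\]
A solution \emph{has a kernel of size $d$} if there are $c\in\CC^*$, matrices $H_1,\dots,H_l\in\mathrm{Mat}_d(\KK)$ and a $d\times d$ matrix $D$ of Cauchy type such that, for all $n\ge3$ and all $a_1,\dots,a_n$,
\begin{equation}\label{hyp}
F_{a_1,\dots,a_n}\big|_{x=\bt=0}=-\,c\;\Pi_{a_1,\dots,a_n}\sum_{p\in S_n/C_n}\tr\prod_{i=1}^nH_{a_{p(i)}}(z_{p(i)})\,D\bigl(z_{p(i)},z_{p(i+1)}\bigr).
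\end{equation}
\end{defi}

This class contains \eqref{defD} at $x=\bt=0$, and all integrable kernels in the sense of \cite{IIKS} with Laurent series entries. The series $\phi,\tilde\phi,f,g$ are arbitrary. We impose no time evolution on them and no condition on the pole of $D$ at $z=w$. The $H_a$ need not commute.

\begin{defi}
A solution is \emph{generic} if the coordinates of $R_1|_{x=\bt=0}$ in a basis of $\g$ are linearly independent over $\FF$.
\end{defi}

\begin{prop}\label{propgen}
Suppose that the initial value $q|_{\bt=0}$ lies in $\g_0[[x]]$, and that the Taylor coefficients of its coordinates in a basis of coroots are algebraically independent over $\QQ$. Then the solution is generic.
\end{prop}

For a $\g$-module $V$ put $\omega(V)=\dim V-\max_\mu\dim V_\mu$. The following is our converse to Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
Suppose that a generic solution has a kernel of size $d$, with constant $c$. Then there is a finite-dimensional $\g$-module $Y=\bigoplus_iV_i$, with the $V_i$ irreducible, such that
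\begin{enumerate}
\item $Y$ has Dynkin index $1/c$, and in particular is nontrivial;
\item $Y$ is isomorphic to its twist by $\sigma$;
\item $\sum_i\omega(V_i)\le Nd$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
Let $d_0$ be given by the table below. For every vertex, every solution has a kernel of size $d_0$, namely \eqref{defD} for the indicated module $V$. No generic solution has a kernel of smaller size.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
\text{type}&\dim V&M&\kappa&d_0\\ \hline
A_l^{(1)}&l+1&l+1&1&1\\
B_l^{(1)}\ (l\ge3)&2l+1&2l&2&1\\
C_l^{(1)}\ (l\ge2)&2l&2l&1&1\\
G_2^{(1)}&7&6&2&1\\
A_l^{(2)}\ (l\ge2)&l+1&2\lfloor l/2\rfloor+1&2&1\\
D_l^{(2)}\ (l\ge3)&2l&2l&2&1\\ \hline
D_l^{(1)}\ (l\ge4)&2l&2l-2&2&2\\
F_4^{(1)}&26&12&6&2\\
D_4^{(3)}&8&4&6&2\\
E_6^{(1)}&27&12&6&3\\
E_6^{(2)}&27&9&12&3\\
E_7^{(1)}&56&18&12&4\\
E_8^{(1)}&248&30&60&8
\end{array}
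\]
Here $\chi=0$, except for $A_l^{(2)}$ with $l$ odd, where $\chi$ is the weight of $V$ fixed by $\theta$.
\end{theorem}

In the first six rows the formula has the same shape as for KdV.

\begin{cor}\label{cor1}
Let $d_0=1$. After rescaling each time variable by a nonzero constant, the series $\kappa\sum\Omega_{j_1,\dots,j_n}\prod_iz_i^{-j_i-1}$, summed over all positive exponents, is obtained from
\[
-\sum_{p\in S_n/C_n}\prod_{i=1}^nD\bigl(z_{p(i)},z_{p(i+1)}\bigr)-\frac{\delta_{n2}}{(z_1-z_2)^2}
\]
by discarding the monomials $\prod z_i^{-j_i-1}$ in which some $j_i$ is not an exponent. For $A_l^{(1)}$ there is nothing to discard.
\end{cor}

\begin{remark}
It has long been known that several hierarchies of classical type are reductions of the KP or BKP hierarchy \cite{DJKM}. We know of no earlier result showing that a scalar kernel is impossible for some type, nor of any lower bound for the size of a kernel.
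\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec2} transfers the matrix resolvents to the module $V$. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, Proposition~\ref{propgen} and Theorem~\ref{thm2} in Section~\ref{sec4}, and Theorem~\ref{thm3} with its corollary in Section~\ref{sec5}. Section~\ref{sec6} discusses the hypotheses.

\section{Matrix resolvents in a representation}\label{sec2}

We keep the notation of Section~\ref{sec13}. We write $\res_\lambda$ for the coefficient of $\lambda^{-1}$, and $(\cdot)_{\ge0}$ for the polynomial part in $\lambda$.

\begin{lemma}\label{lemiota}
Let $A,A'\in\fL$.
\begin{enumerate}
\item The matrix $\iota(A_+)-\iota(A)_{\ge0}$ does not depend on $\lambda$. If $A$ contains only negative powers of $z$, then $\iota(A)\in\End V[[\lambda^{-1}]]$.
\item We have $\res_\lambda\tr\bigl(\iota(A)\,\p_\lambda\iota(A')\bigr)=\frac{\kappa}{N}\CT(A|\nabla A')$.
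\end{enumerate}
\end{lemma}

\begin{proof}
From the definitions,
\begin{equation}\label{euler}
M\lambda\p_\lambda\,\iota(A)=z\p_z\,\iota(A)=\iota(\nabla A)-[\varepsilon,\iota(A)].
\end{equation}
Suppose $\nabla A=kA$. In an eigenbasis of $\varepsilon$, the $(\alpha,\beta)$ entry of $\iota(A)$ is then a multiple of $z^{k-\varepsilon_\alpha+\varepsilon_\beta}$. If the entry is nonzero, this power of $z$ is divisible by $M$, while $|\varepsilon_\alpha-\varepsilon_\beta|<M$. Hence $\iota(A)$ is polynomial in $\lambda$ if $k\ge0$, and polynomial in $\lambda^{-1}$ if $k\le0$. This gives (1).

In particular $\iota(\mathfrak a)$ consists of constant matrices, and by \eqref{euler} they commute with $\varepsilon$. As $\g_0\subset[\mathfrak a,\mathfrak a]$, it follows that $\tr\varepsilon\pi(y)=\tr\varepsilon\iota(y)=0$ for $y\in\g_0$. By \eqref{euler}, the residue in (2) equals
\[
\frac{\kappa_V}M\CT(A|\nabla A')+\frac1M\tr\varepsilon\,\pi\bigl(\CT[A,A']\bigr).
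\]
The last term vanishes because $\CT[A,A']\in\g_0$, and $\kappa_V/M=\kappa/N$.
\end{proof}

The $\theta$-invariance of $\chi$ gives $\chi(v_j)=\eta^j\chi(v_j)$. So $\chi(v_j)=0$ unless $M\mid j$, and
\[
\cR_j:=\iota(R_j)-\chi(v_j)z^j=\Psi_0\Delta_j\Psi_0^{-1},\qquad \Delta_j:=z^j\bigl(\pi(v_j)-\chi(v_j)\bigr),
\]
is a series in $\lambda^{-1}$. For arbitrary exponents $j_1,\dots,j_n$, positive or negative, put
\[
T_n=\sum_{p\in S_n/C_n}\frac{\tr\,\cR_{j_{p(1)}}(\lambda_{p(1)})\cdots\cR_{j_{p(n)}}(\lambda_{p(n)})}{\prod_{i=1}^n(\lambda_{p(i)}-\lambda_{p(i+1)})},\qquad
\langle j_1,\dots,j_n\rangle=-\res_{\lambda_1}\cdots\res_{\lambda_n}T_n .
\]

\begin{lemma}\label{lemres}
Let $n\ge2$. If all $j_i$ are positive, then $\langle j_1,\dots,j_n\rangle=\kappa\,\Omega_{j_1,\dots,j_n}$. If $n=2$ and $j_1=-j_2<0$, with $v_{j_1}=v_a$ and $v_{j_2}=v_b$, then $\langle j_1,j_2\rangle=j_2B_{ab}$. In all other cases $\langle j_1,\dots,j_n\rangle=0$.
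\end{lemma}

\begin{proof}
Taking the residue in $\lambda_2$ gives
\[
\langle i,j\rangle=\res_\lambda\tr\bigl(\cR_i\,\p_\lambda(\cR_j)_{\ge0}\bigr).
\]
If $j<0$, this vanishes by Lemma~\ref{lemiota}(1).

Let $i,j>0$. The scalar terms in $\cR_i,\cR_j$ are polynomials in $\lambda$, and $\iota(R_i),\iota(R_j)$ are traceless. So the scalar terms do not contribute, and Lemma~\ref{lemiota} gives $\langle i,j\rangle=\kappa\Omega_{i,j}$.

Let $i<0<j$. Then $\cR_i=O(1)$ and $\p_\lambda\bigl(\cR_j-(\cR_j)_{\ge0}\bigr)=O(\lambda^{-2})$, so we may drop the truncation. Since $\Delta_i$ and $\Delta_j$ commute,
\[
\tr\cR_i\,\p_\lambda\cR_j=\tr\Delta_i\,\p_\lambda\Delta_j=jB_{ab}\,z^{i+j}\lambda^{-1}.
\]
This settles the case $n=2$.

For the induction step let $k=j_{n+1}$ and $P=(\cR_k)_{\ge0}$. We have
\[
\res_{\lambda_{n+1}}\frac{\cR_k(\lambda_{n+1})}{(\lambda_i-\lambda_{n+1})(\lambda_{n+1}-\lambda_{i'})}=\frac{P(\lambda_{i'})-P(\lambda_i)}{\lambda_i-\lambda_{i'}} .
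\]
Each cyclic ordering of $1,\dots,n+1$ arises once by inserting $n+1$ between neighbours $i,i'$ in a cyclic ordering of $1,\dots,n$. Hence $\res_{\lambda_{n+1}}T_{n+1}$ is the variation of $T_n$ under the derivation $\cR_j(\lambda)\mapsto[P(\lambda),\cR_j(\lambda)]$. This variation is unchanged when a matrix independent of $\lambda$, or a scalar matrix, is added to $P$. By Lemma~\ref{lemiota}(1) and \eqref{flowR}, it equals $\p_kT_n$ if $k>0$, and $0$ if $k<0$. The lemma follows, because the exceptional values $j_2B_{ab}$ are constants.
\end{proof}

\section{From wave functions to the kernel formula}\label{sec3}

\begin{lemma}\label{lemwave}
Every solution has a wave matrix.
\end{lemma}

\begin{proof}
By \eqref{flows} and \eqref{flowR}, the operators $\cL$ and $\p_j-(R_j)_+$, $j>0$, commute with each other and with $R_1$. Write $e^{-\ad U}\bigl(\p_j-(R_j)_+\bigr)=\p_j-\xi_j$. Then $\xi_j$ commutes with $\Lambda_1$, so it is $\h$-valued. It differs from $\Lambda_j$ by negative powers of $z$, because $R_j-(R_j)_+$ and $U$ contain only such powers. As $\h$ is abelian, the commutativity of the operators says that the form $-(\Lambda_1+J)\,dx+\sum_j\xi_j\,dt_j$ is closed. Its primitive $\xi$ vanishing at $x=\bt=0$ has the required shape and gives \eqref{wave}.
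\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The matrix $e^{\pi(\xi)}$ is scalar on each weight space, so it commutes with the $H_a$, and $D(z,w)=e^{-\pi(\xi(z))}K(z,w)e^{\pi(\xi(w))}$. These factors cancel in each trace in \eqref{main}. It is therefore enough to treat $K$.

Let $\psi_0,\psi_0^*$ be obtained from $\Psi_0$ as $\psi,\psi^*$ were from $\Psi$. For $v_j=v_a$ put $G_j(z)=z^j\psi_0(z)H_a\psi_0^*(z)$. We claim that
\begin{equation}\label{orbit}
\cR_j=\sum_{k=0}^{M-1}G_j(\eta^kz).
\end{equation}
Let $\mathrm{pr}_\mu$ be the projector of $V$ onto $V_\mu$. From $U(\eta z)=\theta U(z)$ and $\eta^\Gamma=\Theta$ we get $\Psi_0(\eta z)=\Psi_0(z)\Theta^{-1}$. Moreover,
\[
\Theta^{-k}\,\mathrm{pr}_\mu\,\Theta^k=\mathrm{pr}_{\mu\circ\theta^k},\qquad
\eta^{kj}(\mu-\chi)(v_j)=(\mu\circ\theta^k-\chi)(v_j).
\]
As $k$ runs from $0$ to $M-1$, the weight $\mu\circ\theta^k$ covers the orbit $O$ exactly $M/|O|$ times. So the right side of \eqref{orbit} is $z^j\Psi_0\sum_{\mu}(\mu-\chi)(v_j)\,\mathrm{pr}_\mu\,\Psi_0^{-1}$, summed over all weights $\mu\neq\chi$. This is $\Psi_0\Delta_j\Psi_0^{-1}$, as claimed.

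By \eqref{orbit}, for any Laurent series $f$ in $\lambda^{-1}$ we have
\[
\res_\lambda f(\lambda)\,\cR_j=\res_z Mz^{M-1}f(z^M)\,G_j(z).
\]
We apply this in each variable of $T_n$. Then we use the cyclicity of the trace to group each $\psi_0^*$ with the next $\psi_0$. For $v_{j_i}=v_{a_i}$ this gives
\[
\langle j_1,\dots,j_n\rangle=-\res_{z_1}\cdots\res_{z_n}\ z_1^{j_1}\cdots z_n^{j_n}\sum_{p\in S_n/C_n}\tr\prod_{i=1}^nH_{a_{p(i)}}K\bigl(z_{p(i)},z_{p(i+1)}\bigr).
\]
Since $(z_1-z_2)^{-2}=\sum_{j>0}j\,z_1^{j-1}z_2^{-j-1}$, Lemma~\ref{lemres} now shows that all coefficients on the two sides of \eqref{main} agree.
\end{proof}

\section{From a kernel to a representation}\label{sec4}

\subsection{Proof of Proposition~\ref{propgen}}
We use bases of $\g$ defined over $\overline\QQ$, so that all structure constants below are algebraic. Write $R_1=z\sum_{k\ge0}r_kz^{-k}$, with $r_0=v_1$ and $r_k\in\A\otimes\g_{1-k}$. For $\g_0$-valued $q$, the coefficient $r_k$ is homogeneous of degree $k$ if $\p_x^iq$ is given degree $i+1$. The equation $[\cL,R_1]=0$ reads
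\[
[v_1,r_{k+1}]=-\p_xr_k-[q,r_k].
\]
We have $\g_0\subset\h^\perp$, and $\ad v_1$ maps $\h^\perp\cap\g_k$ bijectively onto $\h^\perp\cap\g_{k+1}$. By induction, the $\h^\perp$-component of $r_k$, $k\ge1$, is
\[
(-\ad v_1)^{1-k}\,\p_x^{k-1}q+\bigl(\text{a polynomial in }q,\dots,\p_x^{k-2}q\bigr).
\]
This change of variables is triangular and invertible. Let $\phi_1,\dots,\phi_e\in\KK$, with $e=\dim\g-l$, be the coordinates at $x=\bt=0$ of the $\h^\perp$-component of $R_1/z$, in a basis of eigenvectors of $\sigma$. Each $\phi_i$ is supported on an infinite arithmetic progression of powers of $z$. By the above, all their coefficients on these progressions are algebraically independent over $\QQ$.

Suppose $P(z,\phi_1,\dots,\phi_e)=0$ for a complex polynomial $P$. The coefficients of $P$ generate a field of finite transcendence degree. So after adjoining finitely many coefficients of the $\phi_i$ to this field, the remaining ones are algebraically independent over it. The relation persists when these remaining coefficients are replaced by arbitrary complex numbers. Thus $P$ vanishes on a product of infinite subsets of $\KK$, and $P=0$.

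Hence the $\phi_i$ are algebraically independent over $\FF$. Now $R_1/z=e^{\ad U}v_1$ is a $\KK$-point of the adjoint orbit of $v_1$, which is irreducible of dimension $e$. It is therefore a generic point of this orbit over $\FF$. The orbit spans $\g$ because $\g$ is simple, so no nonzero $\FF$-linear form vanishes on $R_1$. \qed

\subsection{Proof of Theorem~\ref{thm2}}
The series $F_{a_1,\dots,a_n}$ have no poles on the diagonals. But if we treat the transcendental series at different points as independent, then poles appear, and their residues give the Lie bracket, as in the operator product expansion of currents. We will compute these poles on both sides of \eqref{hyp}.

Everything is evaluated at $x=\bt=0$, and now $\lambda=z^N$. We abbreviate $R_{m_a}$ to $R_{(a)}$. Let $\gamma$ be the automorphism $z\mapsto\zeta z$ of $\KK$. The field $\FF$ is stable under $\gamma$ and under $z\p_z$. Let $\KK_0$ and $\FF_0$ be the fixed fields of $\gamma$ in $\KK$ and $\FF$. Then $\FF=\FF_0(z)$ and $\KK=\KK_0\otimes_{\FF_0}\FF$.

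\medskip
\noindent\emph{Step 1. Removing the projection.}
Define block matrices of size $Nd$, with blocks indexed by $b,b'\in\ZZ/N\ZZ$, by
\[
\widetilde H_a(z)=\mathrm{diag}\bigl((\zeta^bz)^{m_a}H_a(\zeta^bz)\bigr)_b,\qquad
\widetilde D(z,w)=\bigl(\zeta^bz\,D(\zeta^bz,\zeta^{b'}w)\bigr)_{b,b'} .
\]
Let $S(z)$ be the invertible block Vandermonde matrix with blocks $(\zeta^bz)^kI_d$, $0\le k<N$. Put
\[
\mathsf H_a=S^{-1}\widetilde H_aS,\qquad \mathsf D(z,w)=S(z)^{-1}\widetilde D(z,w)S(w).
\]
The substitution $(z,w)\mapsto(\zeta z,\zeta w)$ shifts the indices $b,b'$ cyclically, so it fixes $\mathsf H_a$ and $\mathsf D$. The matrix $\mathsf D$ is again of Cauchy type.

We write $\Pi_{a_1,\dots,a_n}$ as an average and multiply \eqref{hyp} by $\prod z_i^{m_{a_i}+1}$. For the left side we use Lemma~\ref{lemres} for the adjoint module, with $s=1$, $\chi=0$ and $\cR_{m_a+kN}=\lambda^k\cR_{m_a}$. With $\kappa_\g$ the Dynkin index of the adjoint module, we obtain for $n\ge3$
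\begin{equation}\label{step1}
\frac{1}{\kappa_\g}\sum_{p}\tr\prod_{i=1}^n\frac{\lambda_{p(i)}\,\iota(R_{(a_{p(i)})})(\lambda_{p(i)})}{\lambda_{p(i)}-\lambda_{p(i+1)}}
=\frac{c}{N^n}\sum_{p}\tr\prod_{i=1}^n\mathsf H_{a_{p(i)}}(z_{p(i)})\,\mathsf D\bigl(z_{p(i)},z_{p(i+1)}\bigr).
\end{equation}
The ring $\KK^{\otimes_\CC n}$ embeds in the field of iterated Laurent series in $z_1^{-1},\dots,z_n^{-1}$. So \eqref{step1} is an identity in its field of fractions.

\medskip
\noindent\emph{Step 2. Letting the points collide.}
Let $\KK_n$ be the $n$-th tensor power of $\KK$ \emph{over $\FF$}. It is a domain, because $\FF$ is algebraically closed in $\KK$ and the characteristic is zero. We write $\phi^{(i)}$ for $\phi\in\KK$ placed in the $i$-th factor. Taylor expansion at $z_i=ze^{\epsilon y_i}$ defines a ring homomorphism
\[
\KK^{\otimes_\CC n}\longrightarrow\KK_n[y_1,\dots,y_n][[\epsilon]],\qquad
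\phi(z_i)\longmapsto\sum_{k\ge0}\frac{(\epsilon y_i)^k}{k!}\bigl((z\p_z)^k\phi\bigr)^{(i)} .
\]
Consider a nonzero denominator $f(z_i)-g(z_j)$, $i\ne j$. The constant term of its image is $f^{(i)}-g^{(j)}$, which vanishes only if $f=g\in\FF$. In that case $f$ is not constant, and the image is
\[
\epsilon\,(y_i-y_j)\,z\p_zf+O(\epsilon^2),\qquad z\p_zf\in\FF^* .
\]
In particular no denominator is sent to zero, and the homomorphism can be applied to \eqref{step1}. We also see that
\begin{equation}\label{pole}
\mathsf D(z_i,z_j)\longmapsto\frac{\overline{\mathsf D}{}^{(i,j)}}{\epsilon\,(y_i-y_j)}+O(1),\qquad \overline{\mathsf D}\in\mathrm{Mat}_{Nd}(\KK\otimes_\FF\KK).
\end{equation}

The matrix $\overline{\mathsf D}$ is fixed by $\gamma\otimes\gamma$, so its entries lie in $\KK_0\otimes_{\FF_0}\KK_0$. Hence, for some $k\geq1$, there are matrices $\Phi^*$ of size $Nd\times k$ and $\Phi$ of size $k\times Nd$ over $\KK_0$ with $\overline{\mathsf D}{}^{(i,j)}=(\Phi^*)^{(i)}\Phi^{(j)}$. Put
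\begin{equation}\label{defX}
X_a=\Phi\,\mathsf H_a\Phi^*\in\mathfrak{gl}_k(\KK_0).
\end{equation}

We now compare the coefficients of $\epsilon^{-n}$ in \eqref{step1}. On the left, $\lambda_i/(\lambda_i-\lambda_j)$ has leading term $1/(N\epsilon(y_i-y_j))$. The conjugations by $z^\Gamma$ cancel there, since $z\in\FF$ is common to all tensor factors. We get
\begin{equation}\label{step2}
\frac1{\kappa_\g}\sum_p\frac{\tr\prod_i\ad R^{(p(i))}_{(a_{p(i)})}}{\prod_i(y_{p(i)}-y_{p(i+1)})}
=c\sum_p\frac{\tr\prod_iX^{(p(i))}_{a_{p(i)}}}{\prod_i(y_{p(i)}-y_{p(i+1)})}\qquad(n\ge3).
\end{equation}

\medskip
\noindent\emph{Step 3. A Lie algebra with two equal trace forms.}
Let $\g'=\fL\cap(\g\otimes\FF)$. This is a simple Lie algebra over $\FF_0$, with
\[
\g'\otimes_{\FF_0}\FF=\g\otimes\FF,\qquad \g'\otimes_{\FF_0}\KK_0=\fL .
\]
Consider the pairs
\[
Z_a=(X_a,R_{(a)})\in\bigl(\mathfrak{gl}_k(\FF_0)\oplus\g'\bigr)\otimes_{\FF_0}\KK_0 .
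\]
A \emph{component} of $Z_a$ is its image under an $\FF_0$-linear form on $\KK_0$. Let $\fl\subset\mathfrak{gl}_k(\FF_0)\oplus\g'$ be the Lie algebra generated by the components of all the $Z_a$. Then $Z_a\in\fl\otimes\KK_0$. Let $\alpha:\fl\to\mathfrak{gl}_k(\FF_0)$ and $\beta:\fl\to\g'$ be the two projections. The map $\beta$ is onto. Otherwise a nonzero linear form on $\g'$ would vanish on $R_1$, contrary to genericity.

For a representation $\varrho$ of $\fl$ and $u_1,\dots,u_n\in\fl$, put
\[
P^\varrho_n(u_1,\dots,u_n)=\sum_p\frac{\tr\varrho(u_{p(1)})\cdots\varrho(u_{p(n)})}{\prod_i(y_{p(i)}-y_{p(i+1)})}.
\]
Applying linear forms to the $n$ tensor factors in \eqref{step2}, we find that $\kappa_\g^{-1}P_n^{\ad\circ\beta}=c\,P_n^\alpha$ whenever $n\ge3$ and the $u_i$ are components.

Only the orderings in which $n-1$ and $n$ are neighbours have a pole at $y_n=y_{n-1}$. This gives
\[
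\res_{y_n=y_{n-1}}P^\varrho_n(u_1,\dots,u_n)=-P^\varrho_{n-1}\bigl(u_1,\dots,u_{n-2},[u_{n-1},u_n]\bigr)\qquad(n\ge3).
\]
We take such residues until two variables remain. It follows that the invariant symmetric form
\[
Q(u,u')=c\,\tr\alpha(u)\alpha(u')-\bigl(\beta(u)\,\big|\,\beta(u')\bigr)
\]
satisfies $Q\bigl(u_1,[u_2,[\dots,[u_{n-1},u_n]\dots]]\bigr)=0$ for all components $u_i$ and all $n\ge3$. These brackets span $[\fl,\fl]$. By invariance, the elements orthogonal to $[\fl,\fl]$ form a subalgebra, and we have just seen that it contains the generators. Therefore
\begin{equation}\label{step3}
Q(\fl,[\fl,\fl])=0 .
\end{equation}

\medskip
\noindent\emph{Step 4. The module $Y$.}
Take a Levi decomposition $\fl=\mathfrak s\oplus\mathfrak r$ over $\FF_0$, with $\mathfrak r$ the solvable radical. Then $\beta(\mathfrak r)=0$ and $\beta(\mathfrak s)=\g'$. On the semisimple Lie algebra $\mathfrak s\cap\ker\beta$, the representation $\alpha$ is faithful and, by \eqref{step3}, has zero trace form. By Cartan's criterion this Lie algebra is zero.

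So $\beta:\mathfrak s\to\g'$ is an isomorphism, and $\alpha$ makes $\FF_0^k$ a $\g'$-module. By \eqref{step3} its trace form is $c^{-1}(\cdot|\cdot)$. After extending scalars to $\FF$ we get a module over the split Lie algebra $\g\otimes\FF$. Thus $\FF^k\cong Y\otimes\FF$ for a complex $\g$-module $Y$ of Dynkin index $1/c$. This proves (1).

The automorphism $1\otimes\gamma$ of $\g'\otimes_{\FF_0}\FF$ acts on $y=(z^jy)\otimes z^{-j}\in\g_j$ by $\zeta^{-j}$. That is, it acts on $\g$ as $\sigma^{-1}$. So the semilinear bijection $\gamma$ of $\FF^k$ intertwines the actions of $y$ and $\sigma^{-1}y$ for $y\in\g$. An irreducible module and its twist by $\sigma$ therefore have the same multiplicity in $Y$. This proves (2).

\medskip
\noindent\emph{Step 5. Comparing ranks.}
Choose $v=\sum_ax_av_a\in\h$ on which no nonzero element of the weight lattice vanishes. Let $\overline\KK$ be an algebraic closure of $\KK$, and put
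\[
Z=\sum_ax_az^{-m_a}Z_a\in\fl\otimes_{\FF_0}\overline\KK .
\]
Then $\beta(Z)=e^{\ad U}v$. By \eqref{defX}, the matrix $\alpha(Z)$ has rank at most $Nd$.

Take a composition series of the $\fl\otimes\overline\KK$-module $\overline\KK{}^k$. By Lie's theorem, the radical acts by scalars on each composition factor. The factors are therefore irreducible under $\mathfrak s$, so they are the modules $V_i\otimes\overline\KK$. On $V_i\otimes\overline\KK$, the element $Z$ acts as $e^{\ad U}v$ plus a scalar. This operator is conjugate to $v$ plus a scalar. Its kernel is thus zero or conjugate to a single weight space, and its rank is at least $\omega(V_i)$.

The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Hence
\[
\sum_i\omega(V_i)\le\rk\alpha(Z)\le Nd ,
\]
which is (3). \qed

\section{The smallest kernels}\label{sec5}

\subsection{Proof of Theorem~\ref{thm3}: existence}
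For the modules in the table, all nonzero weights have multiplicity one. By Theorem~\ref{thm1} we only have to count the $\theta$-orbits of weights different from $\chi$.

Call an orbit \emph{free} if it has $M$ elements. A weight whose orbit is not free vanishes on every $v_a$ with $m_a$ prime to $N$. Since $\pi(v_1)\ne0$, there is always a free orbit. Also, $\sigma$ has no nonzero fixed vector in $\h^*$.

For $A_l^{(1)}$, $B_l^{(1)}$, $C_l^{(1)}$, $G_2^{(1)}$, $D_l^{(2)}$, and for $A_l^{(2)}$ with $l$ even, there are $M$ nonzero weights. They form one orbit.

For $A_l^{(2)}$ with $l$ odd there are $M+1$ weights. They form a free orbit and a fixed weight, which is $\chi$.

For $D_l^{(1)}$ there are $M+2$ weights. They form a free orbit and an orbit of size two.

For $F_4^{(1)}$, $D_4^{(3)}$, $E_6^{(2)}$ and $E_8^{(1)}$, all $m_a$ are prime to $N$, so all orbits of nonzero weights are free. Their numbers are $24/12$, $8/4$, $27/9$ and $240/30$.

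For $E_7^{(1)}$, the only $m_a$ not prime to $18$ is $9$. The weights with non-free orbits lie on a line, so there are at most two of them. As $56=3\cdot18+2$, there are three free orbits and one orbit of size two.

For $E_6^{(1)}$, the $m_a$ not prime to $12$ are $4$ and $8$. The weights with non-free orbits lie in a plane on which $\sigma$ has order $3$. The angle between two distinct weights exceeds $\pi/3$, so at most five of them lie in a plane. As $27=2\cdot12+3$, there are two free orbits and one orbit of size three.

\subsection{Proof of Theorem~\ref{thm3}: minimality}
There is nothing to prove if $d_0=1$. Otherwise, suppose that a generic solution has a kernel of size $d$. Let $V_1$ be a nontrivial irreducible summand of the module $Y$ of Theorem~\ref{thm2}, and let $o$ be the size of the Weyl group orbit of its highest weight. Then $\omega(V_1)\ge o-1$.

The least size of the orbit of a nonzero weight is the least index of a proper parabolic subgroup of the Weyl group. It is $2l,\ 24,\ 27,\ 56,\ 240$ for $D_l,\ F_4,\ E_6,\ E_7,\ E_8$ respectively. In the untwisted cases, Theorem~\ref{thm2}(3) therefore gives
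\[
(2l-2)\,d\ge2l-1,\qquad 12d\ge23,\qquad 12d\ge26,\qquad 18d\ge55,\qquad 30d\ge239 .
\]
Thus $d\ge2,\,2,\,3,\,4,\,8$ respectively.

It remains to treat $D_4^{(3)}$ and $E_6^{(2)}$, where $N=12$ and $N=18$. Suppose that $V_1$ is not isomorphic to its twist. By Theorem~\ref{thm2}(2), its $r$ distinct twists all occur in $Y$. So $12d\ge3\cdot7$ in the first case and $18d\ge2\cdot26$ in the second.

Suppose instead that $V_1$ is isomorphic to its twist. Then its highest weight is fixed by the diagram automorphism, so it is not a multiple of a minuscule weight. This forces $o\ge24$ for $D_4$ and $o\ge72$ for $E_6$. So $12d\ge23$ in the first case and $18d\ge71$ in the second.

Either way, $d\ge2$ for $D_4^{(3)}$ and $d\ge3$ for $E_6^{(2)}$. \qed

\subsection{Proof of Corollary~\ref{cor1}}
When $d_0=1$, the $m_a$ are distinct and each $H_a$ is a number. The eigenvalues of $\pi(v_a)-\chi(v_a)$ are $\eta^{km_a}H_a$ for $0\le k<M$, and possibly $0$. Since $\pi(v_a)$ is not scalar, $H_a\neq0$. We also get $B_{ab}=H_aH_b$ when $m_a+m_b=N$, and for all other pairs $\Pi_{a,b}\,(z_1-z_2)^{-2}=0$. Dividing \eqref{main} by $H_{a_1}\cdots H_{a_n}$ amounts to rescaling the times. Summing over the $a_i$ then gives the first assertion.

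For $A_l^{(1)}$, the integers that are not exponents are the multiples of $N$. For such $j$ put $\cR_j=z^jI$ and use $1$ in place of $H_a$. Then \eqref{orbit} still holds. The proof of Lemma~\ref{lemres} also applies, with $\p_j=0$ and with every $\Omega$ containing the index $j$ equal to zero. So the coefficients of the discarded monomials vanish. \qed

\section{Further remarks}\label{sec6}

\subsection{The constant}
Theorem~\ref{thm2}(1) shows that the factor $\kappa$ in \eqref{main} cannot in general be removed by enlarging the kernel. For example, the least Dynkin index of a nontrivial $E_8$-module is $60$. So for a generic solution of type $E_8^{(1)}$, a kernel of Cauchy type of any size has $1/c\ge60$. The table attains the bounds $d=8$ and $1/c=60$ simultaneously.

\subsection{The hypotheses of the converse}
Theorem~\ref{thm2} needs some condition on the solution. For $q=0$, all $n$-point functions with $n\ge3$ vanish and $D=0$ is a kernel. Our proof uses only that the components of the resolvents generate $\g'$.

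The Cauchy type of $D$ is used only in Step~2, to obtain the simple pole \eqref{pole} with a residue of finite rank. We have not proved the lower bounds of Theorem~\ref{thm3} for kernels that are arbitrary series in two variables, and we do not know whether they hold in that generality.

\end{document}
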